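\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Stb}{\tilde{\mathcal{S}}_b}
\newcommand{\Tt}{\tilde{\mathcal{T}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A short proof of the product formula]
{A short proof of the product formula in functional calculi for sectorial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47A60; Secondary 47D03}
\keywords{Functional calculus, product formula, sectorial operator, Stieltjes function, Bernstein function}

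\begin{abstract}
Batty, Gomilko and Tomilov proved an abstract theorem which gives $f(A)g(A)=(fg)(A)$, with equality of domains, in an unbounded functional calculus. We derive it in a few lines, under fewer hypotheses, from the identity $g=u\cdot fg+(1-uf)g$. The argument does not require $f(A)$ to be injective. Their product formulas for the Stieltjes and Hille--Phillips calculi therefore follow directly, with no reduction to injective operators.
\end{abstract}

\maketitle

\section{Introduction}

An unbounded functional calculus is multiplicative only up to domains. The composition $f(A)g(A)$ is a restriction of the closed operator $(fg)(A)$, and one would like to know when
\begin{equation}\label{main}
f(A)g(A)=(fg)(A).
\end{equation}
The obstruction is that decay of $f$ may conceal growth of $g$. This already happens for $f(z)=(1+z)^{-1}$ and $g(z)=z$, whenever $A$ is an unbounded sectorial operator.

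Hirsch \cite{Hir} obtained \eqref{main} for complete Bernstein functions, and Martinez and Sanz \cite{MS} extended his theorem to their linear span, subject to a condition on $1/f$. Schilling \cite{Sch} treated Bernstein functions of semigroup generators. These results assume that $fg$ lies in the same class as $f$ and $g$. Batty, Gomilko and Tomilov \cite{BGT} found product formulas without that assumption, all based on the following theorem. Here $\cF_r$ is the algebra on which the calculus $\Phi$ is defined, and $\cF_b$ consists of the elements which give bounded operators; the definitions are in Section \ref{reg}.

\begin{theorem}[{\cite[Theorem 2.5]{BGT}}]\label{BGTthm}
Let $(\cE,\cF,\Phi)$ be a proper abstract functional calculus, let $f,g\in\cF_r$ and $e_1,e_2,e_3\in\cF_b$, and let $f,e_1,e_2,e_3$ be invertible in $\cF_r$. Suppose that $e_1f$, $e_2g$ and $e_3f^{-1}$ belong to $\cF_b$, and that
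\begin{equation}\label{range}
\ran\Phi(p(e_3))\subset\ran\Phi(e_1e_2)
\end{equation}
for some complex polynomial $p$ with $p(0)\neq0$. Then $\Phi(f)\Phi(g)=\Phi(fg)$.
\end{theorem}

The proof in \cite{BGT}, which is the only one we know of, resembles the proof of the law of exponents in \cite[Section 3.1]{Ha06}. It regularises $f$, $g$ and $f^{-1}$ separately, uses a B\'ezout identity for $p(z)$ and $z$ to place an auxiliary vector in $\ran\Phi(e_1e_2)$, and then cancels injective operators. The hypothesis $f^{-1}\in\cF_r$ forces $\Phi(f)$ to be injective. For that reason the applications are first proved there for injective $A$, and then transferred to general $A$ through a second calculus on $X/\ker A$.

We keep the B\'ezout identity from \cite{BGT}, but apply it to $g$ itself, inside the algebra. This expresses $g$ as a bounded multiple of $fg$ plus a bounded element, and the required inclusion of domains can be read off. The resulting criterion (Theorem \ref{criterion}) is that the product formula holds as soon as
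\[
(1-uf)g\in\cF_b\quad\text{for some }u\in\cF_b.
\]
Section \ref{abs} proves this criterion and Theorem \ref{BGTthm}, starting from the definitions and quoting nothing.

The remaining sections recover the product formulas of \cite{BGT} for the holomorphic, Stieltjes and Hille--Phillips calculi. No quotient space is needed. To keep Theorem \ref{stieltjes} independent of \cite{BGT}, we also construct the Stieltjes calculus. For this we transfer to operators a classical beta integral, which Gomilko and Tomilov \cite[Section 3]{GT} used to prove the product theorem of Hirschman and Widder for Stieltjes transforms (a special case occurs in \cite[Lemma 4.1]{BGT}). This replaces the comparison with the holomorphic calculus and the approximation of $A$ by $A+\delta$ in \cite{BGT}. A different approach to the Stieltjes calculus, through a topological extension of the sectorial calculus, is due to Haase \cite{Ha20}.

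\subsection*{Preliminaries}
Operators act on a complex Banach space $X$, and $\mathcal L(X)$ is the algebra of bounded ones. Sums and products carry their natural domains, and an equation $Bx=y$ includes the assertion that $x\in\dom B$. We write $\cO(U)$ for the algebra of holomorphic functions on an open set $U$.

A closed, densely defined operator $A$ is \emph{sectorial} if the operators $R_s:=(1+sA)^{-1}$, $s>0$, exist in $\mathcal L(X)$ and are uniformly bounded. We set $R_0=1$. Then $s\mapsto R_s$ is strongly continuous on $[0,\infty)$; continuity at $0$ follows from $x-R_sx=sR_sAx$ for $x\in\dom A$. The corresponding scalar functions are
\[
r_s(z):=\frac1{1+sz},\qquad \psi(z):=r_1(z)=\frac1{1+z}.
\]

\section{Abstract functional calculus}\label{abs}

\subsection{Extension by regularisation}\label{reg}
The material in this subsection is standard \cite{deL}, \cite[Chapter 1]{Ha06}. A \emph{proper abstract functional calculus} $(\cE,\cF,\Phi)$ consists of a commutative unital complex algebra $\cF$, a subalgebra $\cE$, and a homomorphism $\Phi:\cE\to\mathcal L(X)$ whose range contains an injective operator. An element $e\in\cE$ \emph{regularises} $f\in\cF$ if $ef\in\cE$ and $\Phi(e)$ is injective. In that case a closed operator $\Phi(f)$ is defined by
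\begin{equation}\label{def}
\Phi(f)x=y\iff\Phi(ef)x=\Phi(e)y.
\end{equation}
The choice of $e$ is immaterial: if $e'$ is another regulariser, applying the injective operator $\Phi(e')$ replaces $e$ by $ee'$ in the right-hand condition.

If $e$ regularises $f$ and $e'$ regularises $g$, then $ee'$ regularises $f$, $g$, $f+g$ and $fg$. So the regularisable elements form a unital algebra $\cF_r\supset\cE$. Formula \eqref{def} extends $\Phi$ to $\cF_r$, with $\Phi(\lambda)=\lambda$ for scalars $\lambda$.

\begin{lemma}\label{rules}
Let $f,g\in\cF_r$. Then
\begin{enumerate}[\rm(a)]
\item $\Phi(f)+\Phi(g)\subset\Phi(f+g)$;
\item $\Phi(f)\Phi(g)$ is the restriction of $\Phi(fg)$ to $\dom\Phi(fg)\cap\dom\Phi(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ regularise both $f$ and $g$. Adding two instances of \eqref{def} gives (a). For $x\in\dom\Phi(g)$ we have
\[
\Phi(e^2f)\Phi(g)x=\Phi(ef)\Phi(eg)x=\Phi(e^2fg)x.
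\]
By \eqref{def} with the regulariser $e^2$, the equations $\Phi(f)\Phi(g)x=y$ and $\Phi(fg)x=y$ are then equivalent. This is (b).
\end{proof}

Let $\cF_b$ be the set of $b\in\cF_r$ with $\dom\Phi(b)=X$, or equivalently, by the closed graph theorem, with $\Phi(b)\in\mathcal L(X)$. By Lemma \ref{rules}, it is a unital algebra containing $\cE$. For $b\in\cF_b$ and $g\in\cF_r$, part (b) gives $\Phi(g)\Phi(b)=\Phi(bg)$, so
\begin{equation}\label{ranb}
bg\in\cF_b\iff\ran\Phi(b)\subset\dom\Phi(g).
\end{equation}

\subsection{The abstract product formula}

\begin{theorem}\label{criterion}
Let $f,g\in\cF_r$. If $(1-uf)g\in\cF_b$ for some $u\in\cF_b$, then $\Phi(f)\Phi(g)=\Phi(fg)$.
\end{theorem}

\begin{proof}
Since $g=u\cdot fg+(1-uf)g$, Lemma \ref{rules} gives
\[
\Phi(g)\supset\Phi(u)\Phi(fg)+\Phi\bigl((1-uf)g\bigr).
\]
The right-hand side has domain $\dom\Phi(fg)$. Hence $\dom\Phi(fg)\subset\dom\Phi(g)$, and Lemma \ref{rules}(b) completes the proof.
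\end{proof}

\begin{proof}[Proof of Theorem \ref{BGTthm}]
Scale $p$ so that $p(z)=1-zq(z)$ for a polynomial $q$. Then $u:=q(e_3)\,e_3f^{-1}\in\cF_b$ and $1-uf=p(e_3)$. By \eqref{range} and \eqref{ranb},
\[
\ran\Phi(p(e_3))\subset\ran\Phi(e_2)\subset\dom\Phi(g).
\]
So $(1-uf)g\in\cF_b$ by \eqref{ranb}, and Theorem \ref{criterion} applies.
\end{proof}

\begin{remark}
This proof uses neither the condition $e_1f\in\cF_b$ nor the invertibility of the $e_j$, and it needs $f$ to be invertible only in $\cF$. In particular it also proves the variant \cite[Corollary 2.6]{BGT}.
\end{remark}

The following special case suffices for the applications, where $b$ will be $\psi$.

\begin{corollary}\label{twopoint}
Let $f,g\in\cF_r$, with $f$ invertible in $\cF$. Suppose that
\[
b^mg\in\cF_b\quad\text{and}\quad(1-b)^nf^{-1}\in\cF_b
\]
for some $b\in\cF_b$ and integers $m,n\ge0$. Then $\Phi(f)\Phi(g)=\Phi(fg)$.
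\end{corollary}

\begin{proof}
Choose polynomials $P,Q$ with $P(z)(1-z)^n+Q(z)z^m=1$, and put $u=P(b)(1-b)^nf^{-1}\in\cF_b$. Then $(1-uf)g=Q(b)\,b^mg\in\cF_b$.
\end{proof}

From now on $\Phi$ is associated with an operator $A$, and we write $f(A)$ for $\Phi(f)$.

\section{Holomorphic calculus}

Put $S_\phi=\{z\neq0:|\arg z|<\phi\}$. Let $A$ be injective and sectorial, and choose $0<\omega<\phi<\pi$ so that $z(z-A)^{-1}$ exists and is uniformly bounded outside $\overline{S}_\omega$. Take $\cF=\cO(S_\phi)$, and let $\cE$ consist of the functions dominated by $C\min(|z|^\alpha,|z|^{-\alpha})$ for some $C,\alpha>0$. The Cauchy integral over the boundary of an intermediate sector defines a proper calculus with $\psi(A)=R_1$, and $\cF_r$ contains the algebra $\mathcal B(S_\phi)$ of functions of at most power growth at $0$ and $\infty$ \cite[Chapter 2]{Ha06}.

Theorem \ref{BGTthm}, read in this calculus, is \cite[Theorem 3.1]{BGT}. Corollary \ref{twopoint} with $b=\psi$ gives the next statement. It is \cite[Corollary 3.2]{BGT} without the assumption that some $\psi^kf$ belongs to $\cF_b$.

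\begin{corollary}
Let $f,g\in\mathcal B(S_\phi)$, where $f$ does not vanish on $S_\phi$. If
\[
\frac{g(z)}{(1+z)^m}\quad\text{and}\quad\frac{z^n}{(1+z)^nf(z)}
\]
belong to $\cF_b$ for some integers $m,n\ge0$, then \eqref{main} holds.
\end{corollary}

\section{Extended Stieltjes calculus}

Here $A$ is any sectorial operator, and $\cF=\cO(\Omega)$, where $\Omega=\C\setminus(-\infty,0]$. Integrals without limits are taken over $[0,\infty)$, and operator-valued integrals are strong.

\subsection{The bounded Stieltjes algebra and its calculus}
With $n\in\N$ and a finite complex measure $\nu$ on $[0,\infty)$ we associate the function and the bounded operator
\begin{equation}\label{Sdef}
h=\int r_s^n\,\nu(ds),\qquad \Phi(h)=\int R_s^n\,\nu(ds).
\end{equation}
Let $\Stb$ be the set of all these functions $h$. We call $n$ the order of the representation.

\begin{proposition}\label{hom}
The set $\Stb$ is a unital algebra, and \eqref{Sdef} defines a unital homomorphism $\Phi:\Stb\to\mathcal L(X)$.
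\end{proposition}

\begin{proof}
For $m,n\in\N$, let $\beta$ be the probability measure on $[0,1]$ with density proportional to $\theta^{m-1}(1-\theta)^{n-1}$. For $a,b>0$, the substitution $\eta=\theta a/(\theta a+(1-\theta)b)$ in $\int_0^1\beta(d\eta)=1$ gives the classical formula (Feynman's parametrisation)
\[
a^{-m}b^{-n}=\int_0^1(\theta a+(1-\theta)b)^{-m-n}\,\beta(d\theta).
\]
Thus, for $s,t\ge0$ and $z>0$,
\begin{equation}\label{beta}
r_s(z)^m\,r_t(z)^n=\int_0^1r_{\theta s+(1-\theta)t}(z)^{m+n}\,\beta(d\theta).
\end{equation}
If $s,t>0$, this identity continues analytically to the complement of the segment joining $-1/s$ and $-1/t$, and that segment lies in the resolvent set of $A$. Apply the Riesz--Dunford calculus \cite[Section VII.9]{DS}. For functions holomorphic off the segment and vanishing at $\infty$, it is the multiplicative map $h\mapsto\frac1{2\pi i}\int_\Gamma h(z)(z-A)^{-1}\,dz$, where $\Gamma$ runs clockwise closely around the segment. It sends $r_\sigma$ to $R_\sigma$ for $\sigma$ between $s$ and $t$, so Fubini's theorem yields
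\begin{equation}\label{betaA}
R_s^mR_t^n=\int_0^1R_{\theta s+(1-\theta)t}^{m+n}\,\beta(d\theta).
\end{equation}
By strong continuity and dominated convergence, this holds for all $s,t\ge0$.

Given finite measures $\nu_1,\nu_2$, let $\nu$ be the image of $\nu_1\otimes\nu_2\otimes\beta$ under $(s,t,\theta)\mapsto\theta s+(1-\theta)t$. Integrating \eqref{betaA} gives
\begin{equation}\label{conv}
\int R_s^m\,\nu_1(ds)\int R_t^n\,\nu_2(dt)=\int R_s^{m+n}\,\nu(ds),
\end{equation}
and \eqref{beta} gives the same equation with $r$ in place of $R$. The choice $\nu_2=\delta_0$ raises the order of a representation without changing the function or the operator. Any two representations can therefore be brought to a common order.

For a fixed order, $h$ determines $\nu$ in \eqref{Sdef}. This follows by applying uniqueness of Laplace transforms twice to
\[
(n-1)!\,z^{-n}h(1/z)=\int e^{-zt}t^{n-1}\int e^{-ts}\,\nu(ds)\,dt,\qquad z>0.
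\]
Hence $\Stb$ is a vector space on which $\Phi$ is well defined and linear. Products are given by \eqref{conv} and its scalar version, and $\nu=\delta_0$ gives $\Phi(1)=1$.
\end{proof}

The \emph{extended Stieltjes calculus} is obtained by regularisation from $\cE=\Stb$.

\subsection{The complete Bernstein algebra}
Following \cite{BGT}, let $\Tt=\bigcup_{n\in\N}\Tt_n$, where $\Tt_n$ consists of the functions
\begin{equation}\label{Tdef}
f(z)=a+\int\frac{z^n\,\mu(ds)}{(1+sz)^n},\qquad z\in\Omega,
\end{equation}
with $a\in\C$ and $\mu$ a complex Radon measure such that $(1+s)^{-n}\mu(ds)$ has finite variation.

\begin{lemma}\label{Treg}
\begin{enumerate}[\rm(a)]
\item If $f\in\Tt_n$, then $\psi^nf\in\Stb$.
\item If $h\in\Stb$, then $z\mapsto h(1/z)$ belongs to $\Stb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(1+s)z\,\psi r_s=\psi+(1-2\psi)r_s$, we have
\begin{equation}\label{expand}
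\psi^nf=a\psi^n+\int\bigl(\psi+(1-2\psi)r_s\bigr)^n\,\frac{\mu(ds)}{(1+s)^n}.
\end{equation}
Since $r_s(1/z)=1-r_{1/s}(z)$ for $s>0$, the function $h$ in \eqref{Sdef} satisfies
\[
h(1/z)=\nu(\{0\})+\int_{(0,\infty)}\bigl(1-r_{1/s}(z)\bigr)^n\,\nu(ds).
\]
In both formulas, the binomial theorem turns the right-hand side into a finite sum of products of elements of $\Stb$.
\end{proof}

As $\psi^n(A)=R_1^n$ is injective, (a) shows that $\Tt\subset\cF_r$. So $f(A)$, $g(A)$ and $(fg)(A)$ are defined for all $f,g\in\Tt$.

\subsection{The Stieltjes product formula}

\begin{theorem}[{\cite[Theorem 4.16]{BGT}}]\label{stieltjes}
Let $A$ be sectorial and $f,g\in\Tt$. If $f$ does not vanish on $\Omega$ and $\tilde f(z):=1/f(1/z)$ belongs to $\Tt$, then \eqref{main} holds.
\end{theorem}

\begin{proof}
Let $g\in\Tt_m$ and $\tilde f\in\Tt_n$. By Lemma \ref{Treg}, the algebra $\Stb$ contains both $\psi^mg$ and
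\[
(\psi^n\tilde f)(1/z)=\frac{(1-\psi(z))^n}{f(z)}.
\]
Apply Corollary \ref{twopoint} with $b=\psi$.
\end{proof}

\begin{remark}
The theorem is unchanged if functions of $A$ are defined in Hirsch's way (compare \cite[Corollary 4.13]{BGT}). Indeed, expand \eqref{expand}, apply $\Phi$, and sum again using $R_1+(1-2R_1)R_s=(1+s)AR_sR_1$. Since $(\psi^nf)(A)=f(A)R_1^n$, this gives
\[
f(A)x=ax+\int A^nR_s^nx\,\mu(ds),\qquad x\in\ran R_1^n=\dom A^n.
\]
For $x\in\dom f(A)$ we have $R_s^nx\to x$ and $f(A)R_s^nx=R_s^nf(A)x\to f(A)x$ as $s\to0+$. So $f(A)$ is the closure of the displayed operator, which for $n=1$ is the definition used in \cite{Hir} and \cite{MS}.

This description applies to $(fg)(A)$ too, because $\Tt$ is an algebra. To see this, reduce to positive measures and apply Tonelli's theorem to $z^nr_s^n=n\int_s^\infty z^{n+1}r_t^{n+1}\,dt$ and to \eqref{beta} multiplied by $z^{m+n}$. One obtains $\Tt_n\subset\Tt_{n+1}$ and then $\Tt_m\Tt_n\subset\Tt_{m+n}$. Setting $z=1$ verifies the integrability condition for the new measures.
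\end{remark}

\section{Hille--Phillips calculus}

Let $-A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$. Take $\cF=\cO(\C_+)$, where $\C_+$ is the open right half-plane, and let $\cE$ be the algebra of Laplace transforms of finite complex measures on $[0,\infty)$. The Hille--Phillips homomorphism sends $\int e^{-zt}\,\nu(dt)$ to $\int T(t)\,\nu(dt)$ \cite[Chapter XV]{HP}. In particular $\psi\in\cE$, and $\psi(A)=R_1$ is injective.

By the L\'evy--Khintchine formula \cite[Theorem 3.2]{SSV}, the \emph{Bernstein functions} are those of the form
\[
h(z)=a+cz+\int_{(0,\infty)}(1-e^{-zt})\,\mu(dt),\qquad z\in\C_+,
\]
where $a,c\ge0$, $\mu\ge0$ and $\int\min(1,t)\,\mu(dt)<\infty$. A non-zero Bernstein function $f$ is \emph{special} if $z/f(z)$ is a Bernstein function as well.

\begin{lemma}[{\cite[Lemma 2.5]{GHT}}]\label{bern}
If $h$ is a Bernstein function, then $\psi h\in\cE$.
\end{lemma}

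\begin{proof}
By Fubini's theorem $h=h_1+zh_2$, where
\[
h_1(z)=a+\int_{(1,\infty)}(1-e^{-zt})\,\mu(dt),\qquad
h_2(z)=c+\int_0^1e^{-zs}\mu((s,1])\,ds.
\]
The condition on $\mu$ puts $h_1$ and $h_2$ in $\cE$, and $\psi h=\psi h_1+(1-\psi)h_2$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.4]{BGT}}]
Let $f$ be a special Bernstein function, and let $g\in\cO(\C_+)$ satisfy $\psi^mg\in\cE$ for some $m\in\N$. Then \eqref{main} holds.
\end{theorem}

\begin{proof}
The functions $\psi$ and $\psi^m$ regularise $f$ and $g$ respectively. Let $h$ be the Bernstein function with $f(z)h(z)=z$. This equation holds throughout $\C_+$, so $f$ is invertible in $\cF$, and $(1-\psi)/f=\psi h\in\cE$ by Lemma \ref{bern}. Apply Corollary \ref{twopoint} with $b=\psi$ and $n=1$.
\end{proof}

\end{document}
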